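\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Hermitian dual curvature measures and the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bernig, Fu and Solanes encoded the local kinematic formulas of hermitian space in a presentation of the algebra $\mathrm{Curv}^{\mathrm{U}(n)*}$ by three generators and five relations. We give a short direct proof of their theorem. Dual curvature measures are identified with homogeneous kernels, which multiply by convolution. After a Fourier transform, the relations become identities for one $2\times 2$ matrix with nilpotent entries. No previously computed kinematic formula is used.
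\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^n$, $n\geq 1$, and $G=\mathrm U(n)$. Write $\Curv^{\mathrm U(n)}$ for the space of smooth complex-valued curvature measures on $V$ that are invariant under translations and under $G$. By \cite{fu90} there is a linear map
\begin{displaymath}
 K:\Curv^{\mathrm U(n)}\to\Curv^{\mathrm U(n)}\otimes\Curv^{\mathrm U(n)}
\end{displaymath}
such that, for compact submanifolds with corners $P_1,P_2$ and Borel sets $\beta_1,\beta_2$,
\begin{multline}\label{eq_kinematic}
 \int_G\int_V\Phi\big(P_1\cap(gP_2+x),\beta_1\cap(g\beta_2+x)\big)\,dx\,dg\\
 =K(\Phi)(P_1,\beta_1;P_2,\beta_2).
\end{multline}
Here $dg$ is the Haar probability measure. The adjoint of $K$ is a commutative and associative product on $\Curv^{\mathrm U(n)*}$, whose structure constants are the coefficients of the local kinematic formulas \eqref{eq_kinematic}. By the transfer principle \cite{bernig_fu_solanes}, the same constants occur in every complex space form of dimension $n$.

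Give the variables $t,s,v$ the degrees $1,2,3$ and put $u:=4s-t^2$. Define polynomials $f_k,h_k,q_k$, homogeneous of degree $k$, by
\begin{displaymath}
 \sum_k f_k=\log(1+t+s),\qquad \sum_k h_k=\frac1{1+t+s},\qquad \sum_k q_k=\frac{-1}{(1+t+s)^2}.
\end{displaymath}
Fu \cite{fu06} showed that the global kinematic formulas are described by the algebra $\Val^{\mathrm U(n)}\cong\C[t,s]/(f_{n+1},f_{n+2})$. The polynomials $q_k$ come from Wannerer's work on area measures \cite{wannerer}. Our purpose is to give a new proof of the first main theorem of \cite{bfs_dual}, which is the local counterpart of Fu's result.

\begin{Theorem}[Bernig--Fu--Solanes]\label{mainthm}
For every $n\geq1$, the graded algebra $\Curv^{\mathrm U(n)*}$ is isomorphic to $\C[t,s,v]/I_n$, where
\begin{displaymath}
 I_n:=\big(f_{n+1},\ f_{n+2},\ q_{n-1}v,\ q_nv,\ (v+tu)^2\big).
\end{displaymath}
\end{Theorem}

The proof in \cite{bfs_dual} rests on Fu's theorem and on two long computations from \cite{bernig_fu_solanes}. The first gives the structure of $\Curv^{\mathrm U(n)}$ as a module over $\Val^{\mathrm U(n)}$. The second gives the global kinematic formulas of the curved complex space forms, and the relation $(v+tu)^2=0$ comes from differentiating these with respect to the curvature.

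The argument below needs neither these results nor the Alesker product, and it recovers Fu's relations along the way. When polytopes are intersected, their normal cones are added. Hence the product of dual curvature measures is a convolution (Section \ref{sec_kernels}). The Fourier transform, evaluated at one point, turns it into the product of an exterior algebra (Section \ref{sec_fourier}). There the five relations are checked in a few lines, and a dimension count shows that there are no others (Section \ref{sec_algebra}). The second main theorem of \cite{bfs_dual}, on angular valuations, is not considered here.

Several ingredients have precedents. Faifman and Wannerer \cite{faifman_wannerer} identified the Alesker--Fourier transform of valuations with the Fourier transform of homogeneous currents, and Berndtsson \cite{berndtsson} describes the product of valuations as a convolution of homogeneous forms. We carry this point of view over to dual curvature measures. For the local \emph{additive} kinematic formulas, a description by a wedge product is due to Bernig \cite{bernig_area}. Breiding, B\"urgisser, Lerario and Mathis \cite{bblm} represent products by random multivectors and rederive the algebra $\Val^{\mathrm U(n)}$ in this way. Our dimension bound is a version of the count of invariant forms in \cite{park,bernig_fu_hig}, and hermitian double forms are used extensively in \cite{bfsw}.

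\section{Background and notations}

Let $\Sph\subset V$ be the unit sphere and $J$ the complex structure. A smooth translation invariant curvature measure is a functional
\begin{displaymath}
 \Phi(P,\beta)=c\vol(P\cap\beta)+\int_{N(P)\cap(\beta\times\Sph)}\omega,
\end{displaymath}
where $c\in\C$, $N(P)$ is the normal cycle, and $\omega$ is a translation invariant $(2n-1)$-form on $V\times\Sph$. The volume has degree $2n$, and forms of bidegree $(2n-k,k-1)$ give the curvature measures of degree $2n-k$. We abbreviate $B:=\Curv^{\mathrm U(n)*}$ and write $B=\bigoplus_{k=0}^{2n}B_k$, where $B_k$ is dual to the component of degree $2n-k$.

Let $\Lambda=\bigoplus_{k=0}^{2n}\Lambda_k$ be the even part of the complexified real exterior algebra of $V\oplus V$, graded by half the usual degree. It is commutative. For $y\in V$ let $y',y''$ be the two copies of $y$, and set $[y]:=y'y''\in\Lambda_1$. If $\by=(y_1,\ldots,y_k)$ is a basis of a real subspace $E$, then
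\begin{displaymath}
 [y_1]\cdots[y_k]=|\by|^2\,[E],\qquad |\by|:=|y_1\wedge\cdots\wedge y_k|,
\end{displaymath}
where $[E]\neq0$ depends only on $E$. For dependent vectors the product is zero. For $y\neq0$ and $k\geq1$, let $F_k(y)\subset\Lambda_k$ be the span of the $[E]$ with $\dim E=k$ and $y\in E$.

Let $Y\subset V$ be a complex subspace with unitary basis $(e_j)$. In the complexification of $V$, put $z_j:=(e_j+iJe_j)/\sqrt2$. The matrix
\begin{equation}\label{eq_def_M}
 M_Y:=\sum_j\begin{pmatrix}z_j'\\ z_j''\end{pmatrix}\begin{pmatrix}\bar z_j''&-\bar z_j'\end{pmatrix}
\end{equation}
has entries in $\Lambda_1$, does not depend on the basis, and is additive over orthogonal sums. Set
\begin{displaymath}
 T_Y:=\tr M_Y,\qquad S_Y:=\det M_Y,\qquad U_Y:=4S_Y-T_Y^2.
\end{displaymath}
If $\xi$ is a standard real Gaussian vector in $Y$, then
\begin{equation}\label{eq_wick}
 \E[\xi]=T_Y,\qquad \E\big([\xi][J\xi]\big)=4S_Y.
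\end{equation}
Indeed, $z:=(\xi+iJ\xi)/\sqrt2$ equals $\sum\zeta_jz_j$ with independent complex Gaussians $\zeta_j$ of variance $2$. We have $[\xi]+[J\xi]=z'\bar z''+\bar z'z''$ and $[\xi][J\xi]=z'\bar z'z''\bar z''$. The two Wick pairings of the last product give the two terms of the determinant.

We use two standard algebraic facts.
\begin{enumerate}
\item[(A)] The $\mathrm U(Y)$-invariants in the complexified exterior algebra of $Y\oplus Y$ are generated by the four entries of $M_Y$. This is the first fundamental theorem of invariant theory in anticommuting variables \cite{howe}.
\item[(B)] Suppose that two homogeneous elements of $\C[t,s]$, of degrees $d_1,d_2$, have no common zero outside the origin. Then the quotient by them has dimension $d_1d_2/2$. If it is non-zero, its component of degree $d_1+d_2-3$ is one-dimensional and lies in every non-zero ideal. These are the Hilbert series and the Gorenstein property of a complete intersection \cite[Chapter 21]{eisenbud}.
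\end{enumerate}

\begin{Lemma}\label{lemma_polynomials}
Put $\delta:=n(n+1)/2$. The pairs $(f_{n+1},f_{n+2})$, $(h_n,h_{n+1})$ and $(q_{n-1},q_n)$ satisfy the hypothesis of {\rm(B)}, and the quotients have dimensions $\delta+n+1$, $\delta$ and $\delta-n$. Moreover,
\begin{displaymath}
 \dim\C[t,s,v]/I_n\leq2\delta+1,\qquad sI_n\subset I_{n+1}.
\end{displaymath}
\end{Lemma}

\proof
Let $p=f,h,q$ for $\alpha=0,1,2$ respectively. Applying the Euler derivation, which multiplies a term by its degree, to the generating series gives
\begin{displaymath}
 jp_j+(j-1+\alpha)\,tp_{j-1}+(j-2+2\alpha)\,sp_{j-2}=0
\end{displaymath}
for $j\geq2$ (for $j\geq3$ if $\alpha=0$). So at a common zero $(t,s)$ of one of the pairs, all later terms vanish. The logarithm or a negative power of $1+tz+sz^2$ is then a polynomial in $z$, which forces $t=s=0$. The dimensions follow from (B).

Modulo $I_n$, every polynomial is at most linear in $v$, so the quotient has dimension at most $(\delta+n+1)+(\delta-n)$. Finally, the recursion gives $sf_{n+1}\in(f_{n+2},f_{n+3})$ and $sq_{n-1}\in(q_n,q_{n+1})$, and the other three generators of $I_n$ belong to $I_{n+1}$.
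\endproof

\section{Dual curvature measures as kernels}\label{sec_kernels}

\begin{Definition}
A kernel of degree $k\geq1$ is a $G$-equivariant map $\Psi:V\setminus\{0\}\to\Lambda_k$, positively homogeneous of degree $k-2n$, with $\Psi(y)\in F_k(y)$ for all $y$. We identify it with the $\Lambda$-valued measure $\Psi(y)\,dy$. The kernels of degree $0$ are the multiples of the Dirac measure at the origin.
\end{Definition}

The group $\R_{>0}\times G$ is transitive on $V\setminus\{0\}$. Hence every equivariant homogeneous distribution is smooth there, and is determined there by its value at one point. In particular, if $C$ is a polyhedral cone spanning a $k$-dimensional space $E$, then the $G$-average of the measure $[E]\vol_k|_C$ is a kernel of degree $k$. We call it $L_C$.

For a tuple $\by=(y_1,\ldots,y_k)$ and a test function $\varphi\in C_c(V)$, put
\begin{displaymath}
 \mu_\by(\varphi):=[y_1]\cdots[y_k]\int_{\R_{>0}^k}\varphi\Big(\sum\lambda_jy_j\Big)d\lambda,\qquad \Psi_\by:=\int_G\mu_{g\by}\,dg,
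\end{displaymath}
with $\mu_\by=0$ if $\by$ is linearly dependent. Otherwise $\by$ generates a simplicial cone $C$, and $\mu_\by=|\by|\,[E]\vol_k|_C$. Thus $\Psi_\by=|\by|L_C$, and
\begin{equation}\label{eq_mass}
 \text{the mass of $\mu_\by$ on a fixed ball is }O(|\by|).
\end{equation}

\begin{Proposition}\label{prop_convolution}
The space $B_k$ is naturally identified with the space of kernels of degree $k$, and is spanned by the $\Psi_\by$. The product of $B$ is the convolution of kernels, which converges absolutely on test functions. Moreover,
\begin{equation}\label{eq_product}
 \Psi_\by\cdot\Psi_\bz=\int_G\Psi_{(\by,g\bz)}\,dg.
\end{equation}
\end{Proposition}

\proof
In degree $0$, the Dirac measure $L_{\{0\}}$ is identified with the functional that picks out the coefficient of the volume.

Let $k\geq1$, and let $\Phi$ be given by a form $\omega$ of bidegree $(2n-k,k-1)$. Given $y\in\Sph$ and a $k$-dimensional space $E\ni y$, choose a positive orthonormal basis $y=y_1,\ldots,y_{2n}$ of $V$ whose first $k$ vectors span $E$. Put $\eta:=y_1\wedge\cdots\wedge y_k$. Evaluate $\omega$ at $(0,y)$ on the vectors $y_2,\ldots,y_k$ tangent to $\Sph$ and the vectors $y_{k+1},\ldots,y_{2n}$ tangent to $V$. The result is bilinear in $\iota_y\eta$ and $*\eta$. Since $[E]=\pm\eta'\eta''$, it has the form $Q_\Phi(y)([E])$ with $Q_\Phi(y)\in F_k(y)^*$. Every smooth family of such functionals arises from some $\omega$.

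Suppose that $\beta$ lies in the relative interior of a face of a simple convex polytope $P$, with normal cone $C$ spanning $E$. Over $\beta$, the normal cycle is $\beta\times(C\cap\Sph)$. Absorbing a universal sign into $Q_\Phi$, we get
\begin{equation}\label{eq_face}
 \Phi(P,\beta)=\vol_{2n-k}(\beta)\int_{C\cap\Sph}Q_\Phi(y)([E])\,dy,
\end{equation}
while curvature measures of other degrees vanish on $(P,\beta)$. Shrinking $C$ to a ray shows that these integrals, for simplicial $C$, determine $Q_\Phi$. Conversely, $Q_\Phi$ determines $\Phi$. Indeed, a tangent space of a normal cycle at $(x,y)$ has a basis $(\alpha_jy_j,\beta_jy_j)$, where $\alpha_j,\beta_j\in\R$ and the principal directions $y_j$ form an orthonormal basis of $y^\perp$. The value of $\omega$ on this basis is a linear combination of values of $Q_\Phi(y)$.

The invariant $\Phi$ therefore correspond bijectively to the equivariant families $Q_\Phi$, that is, to the $\mathrm U(n-1)$-invariant functionals on one space $F_k(y)$. Kernels correspond to the invariant vectors in this space. So the pairing
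\begin{displaymath}
 \langle\Psi,\Phi\rangle:=\int_\Sph Q_\Phi(y)(\Psi(y))\,dy
\end{displaymath}
is perfect. In polar coordinates one sees that $\langle L_C,\Phi\rangle$ is the integral in \eqref{eq_face}. Hence the $L_C$ with simplicial $C$ span $B_k$.

Next we argue as in the classical translative formula for polytopes \cite[Section 5.2]{schneider_weil}. Take simple polytopes $P_1,P_2$ having faces whose normal cones $C_1,C_2$ are generated by independent tuples $\by,\bz$. Let $\beta_1,\beta_2$ be sets of unit volume in the relative interiors of these faces. If $(\by,g\bz)$ is dependent, then $\beta_1\cap(g\beta_2+x)$ is empty for almost all $x$. Otherwise this set lies in the relative interior of a face of $P_1\cap(gP_2+x)$ with normal cone $C_1+gC_2$, and the integral of its volume over $x$ is $|(\by,g\bz)|/(|\by||\bz|)$. By \eqref{eq_face}, formula \eqref{eq_kinematic} now reads \eqref{eq_product}.

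Finally, by \eqref{eq_mass}, the integral
\begin{displaymath}
 \int_{G\times G}\mu_{(g\by,h\bz)}(\varphi)\,dg\,dh
\end{displaymath}
converges absolutely as an integral in the variables $g,h,\lambda$. It equals the right hand side of \eqref{eq_product} applied to $\varphi$. By Fubini's theorem it also equals $(\Psi_\by*\Psi_\bz)(\varphi)$.
\endproof

For a cone $C$ of full dimension, $L_C=\theta(C)L_V$, where $\theta(C)$ is the solid angle normalized by $\theta(V)=1$, and $L_V=[V]\,dy\neq0$.

From now on we fix a unit vector $e$ and its hermitian orthogonal complement $W\cong\C^{n-1}$. We write
\begin{displaymath}
 a:=[e],\qquad b:=[Je],\qquad (M,T,S,U):=(M_W,T_W,S_W,U_W),
\end{displaymath}
and let $H\subset\Lambda$ be the unital subalgebra generated by $T$ and $S$.

\begin{Lemma}\label{lemma_dimension}
We have $\dim B\leq1+2\dim H$.
\end{Lemma}

\proof
For $k\geq1$ we have $B_k\cong F_k(e)^{\mathrm U(W)}$. An element of this space is uniquely of the form $a\alpha$, where $\alpha$ is a $\mathrm U(W)$-invariant polynomial in the $[y]$ with $y\in\R Je\oplus W$. Invariance under $-1\in\mathrm U(W)$ excludes terms that contain only one of $(Je)',(Je)''$. So $\alpha=\alpha_0+b\alpha_1$, where $\alpha_0,\alpha_1$ are polynomials in the entries of $M$ by (A).

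Now let $\mathrm{SU}(2)$ act on $\Lambda$ by linear substitutions in all pairs $(y',y'')$. It fixes every $[y]$, hence $\alpha_0$ and $\alpha_1$, and it acts on $M$ by conjugation. Averaging over $\mathrm{SU}(2)$, we may take the two polynomials to be conjugation invariant. Thus $\alpha_0,\alpha_1\in H$.
\endproof

\section{The Fourier transform of a kernel}\label{sec_fourier}

A kernel is a tempered distribution. Let $\hat\Psi(x)=\int e^{-i\langle x,y\rangle}\Psi(y)\,dy$ be its Fourier transform, which is equivariant and homogeneous. We define the \emph{symbol}
\begin{displaymath}
 \sigma:B\to\Lambda/\Lambda_{2n},\qquad \sigma(\Psi):=\hat\Psi(2e).
\end{displaymath}

\begin{Lemma}\label{lemma_symbol}
The symbol is a homomorphism of graded algebras, and $\ker\sigma=B_{2n}$.
\end{Lemma}

\proof
Let $\Psi$ have degree $k<2n$ and zero symbol. Then $\hat\Psi$ is supported at the origin and homogeneous of degree $-k>-2n$, so it vanishes.

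Multiplicativity only has to be checked for $\Psi_1,\Psi_2$ of degrees $k,l>0$ with $k+l<2n$. In this case $(|\Psi_1|*|\Psi_2|)(y)=O(|y|^{k+l-2n})$. Let $\hat\varphi\in C_c^\infty(V\setminus\{0\})$. Then $\Psi_2*\varphi$ is a Schwartz function, and $(\Psi_1*\Psi_2)*\varphi=\Psi_1*(\Psi_2*\varphi)$ by Fubini's theorem. Taking Fourier transforms shows that $\widehat{\Psi_1*\Psi_2}=\hat\Psi_1\hat\Psi_2$ away from the origin.
\endproof

Let $\xi$ be a standard real Gaussian vector in $V$. We define three measures by
\begin{align*}
 \bar t(\varphi)&:=\sqrt{2/\pi}\;\E\Big([\xi]\int_\R\varphi(\lambda\xi)\,d\lambda\Big),\\
 \bar s(\varphi)&:=\frac1{2\pi}\,\E\Big([\xi][J\xi]\int_\C\varphi(\lambda\xi)\,d\lambda\Big),\\
 \kappa(\varphi)&:=4\sqrt{2/\pi}\;U_V\,\E\Big([\xi]\int_\R\varphi(\lambda\xi)\,\lambda^2d\lambda\Big).
\end{align*}
The first two are positive multiples of $L_{\R e}$ and $L_{\C e}$. They correspond to intersecting with random real and complex hyperplanes, as do the valuations $t$ and $s$ of \cite{fu06}. The third is a kernel of degree $3$: its density is a constant multiple of $|y|^{1-2n}[y]U_V$, and $[y]U_V\in F_3(y)$ by \eqref{eq_wick}. In the algebra $B$ we put
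\begin{displaymath}
 \bar u:=4\bar s-\bar t^2,\qquad \bar w:=\tfrac12(\kappa-\bar t\bar u),\qquad \bar v:=\bar w-\bar t\bar u.
\end{displaymath}

To write down the symbols, we use the linear coordinates $(\tau,x)$ on $2\times2$ matrices given by
\begin{displaymath}
 \frac12\begin{pmatrix}\tau+ix_3&ix_1+x_2\\ ix_1-x_2&\tau-ix_3\end{pmatrix}.
\end{displaymath}
This matrix has trace $\tau$ and determinant $(\tau^2+x\cdot x)/4$. Let $(T,m)$ be the coordinates of $M$, so that $U=m\cdot m$. With $\tilde e:=Je$, the coordinates of $M_{\C e}$ are $(a+b,\nu)$, where
\begin{displaymath}
 \nu=\big(e'\tilde e'-e''\tilde e'',\ \ i(e'\tilde e'+e''\tilde e''),\ \ \tilde e'e''-e'\tilde e''\big).
\end{displaymath}
One reads off that $a\nu_j=b\nu_j=0$ and $\nu_j\nu_l=2\delta_{jl}\,ab$. With $X:=m\cdot\nu$ and $U_V=(m+\nu)\cdot(m+\nu)$, this gives
\begin{equation}\label{eq_rules}
 a^2=b^2=aX=bX=0,\qquad X^2=2abU,\qquad U_V=U+2X+6ab.
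\end{equation}

\begin{Lemma}\label{lemma_generators}
We have $\sigma(\bar t)=T+b$, $\sigma(\bar s)=S$, and
\begin{align*}
 \sigma(\bar w)&=TX+3abT-aU+bT^2,\\
 \sigma(\bar v)&=TX-(T+a+b)U+3bT(T+a).
\end{align*}
\end{Lemma}

\proof
For $x\neq0$ we may compute the Fourier transforms by inserting $\varphi(y)=e^{-i\langle x,y\rangle}$ and taking the expectation first, because the remaining $\lambda$-integrals converge locally uniformly in $x$. By \eqref{eq_wick},
\begin{displaymath}
 \E\big([\xi]e^{-i\langle2e,\lambda\xi\rangle}\big)=\big(T+b+(1-4\lambda^2)a\big)e^{-2\lambda^2},\qquad\lambda\in\R.
\end{displaymath}
Integrating against $d\lambda$ and $\lambda^2d\lambda$ gives $\sigma(\bar t)=T+b$ and $\sigma(\kappa)=(T+b-2a)U_V$. For $\bar s$, Fourier inversion in the $\C e$-component of $\xi$ gives
\begin{displaymath}
 \int_\C\E\big([\xi][J\xi]e^{-i\langle2e,\lambda\xi\rangle}\big)d\lambda=\frac\pi2\,\E\big([\xi_W][J\xi_W]\big)=2\pi S,
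\end{displaymath}
where $\xi_W$ is the $W$-component of $\xi$. Hence $\sigma(\bar s)=S$ and $\sigma(\bar u)=U-2bT$. By \eqref{eq_rules},
\begin{displaymath}
 \sigma(\kappa)=(T+b)U+2TX+6abT-2aU,\qquad \sigma(\bar t\bar u)=(T+b)U-2bT^2,
\end{displaymath}
and the last two formulas follow.
\endproof

\section{The algebra structure on $\Curv^{\mathrm U(n)*}$}\label{sec_algebra}

Put
\begin{displaymath}
 D:=\det(1+M)=1+T+S=(1+T/2)^2+\tfrac14\,m\cdot m.
\end{displaymath}
We say that an element of $\Lambda$ has degree at most $j$ if its components of higher degree vanish. The relations that depend on $n$ all come from the next lemma.

\begin{Lemma}\label{lemma_key}
Regard $D^{-1}$ as a power series in the entries of $M$. This series and all its partial derivatives, evaluated in $\Lambda$, have degree at most $n-1$.
\end{Lemma}

\proof
For small complex $2\times2$ matrices $Z$ we have
\begin{displaymath}
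 \det(1+Z)^{-1}=\pi^{-2}\int_{\C^2}e^{-|\zeta|^2}e^{-\zeta^*Z\zeta}\,d\zeta.
\end{displaymath}
So the term of degree $j$ in any partial derivative is the integral of $(\zeta^*Z\zeta)^j$ against a scalar function of $\zeta$ that does not depend on $Z$. By \eqref{eq_def_M}, $\zeta^*M\zeta$ is a sum of $n-1$ products of two odd elements. Each of these has square zero, so $(\zeta^*M\zeta)^j=0$ for $j\geq n$.
\endproof

In particular $h_n(T,S)=h_{n+1}(T,S)=0$. These are the familiar relations for the Chern forms of the Grassmannian of $2$-planes in $\C^{n+1}$.

For $r\in\C[t,s,v]$ we write $\bar r:=r(\bar t,\bar s,\bar v)\in B$.

\begin{Proposition}\label{prop_relations}
If $r\in I_n$, then $\sigma(\bar r)=0$.
\end{Proposition}

\proof
We treat the generators of $I_n$ in turn. First, $\bar v+\bar t\bar u=\bar w$, and by \eqref{eq_rules}
\begin{displaymath}
 \sigma(\bar w)^2=T^2X^2-2abUT^2=0.
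\end{displaymath}

Next, $\sigma(1+\bar t+\bar s)=D+b$ and $\log(D+b)=\log D+bD^{-1}$. The Euler derivation sends $\log D$ to $(T+2S)D^{-1}=2-(2+T)D^{-1}$. By Lemma \ref{lemma_key}, $\log(D+b)$ thus has degree at most $n$. This takes care of $f_{n+1}$ and $f_{n+2}$.

Finally, $(D+b)^{-2}=D^{-2}-2bD^{-3}$, so that
\begin{multline*}
 \sigma(\bar v)(D+b)^{-2}=\big(T\nu-(T+a+b)m\big)\cdot\big(mD^{-2}\big)\\
 +b(T+a)\big(3TD^{-2}+2UD^{-3}\big).
\end{multline*}
In the coordinates $(T,m)$, with $\nabla$ and $\Delta$ the gradient and Laplacian in $m$, we have
\begin{gather*}
 \partial_TD^{-1}=-(1+T/2)D^{-2},\qquad \nabla D^{-1}=-\tfrac12mD^{-2},\\
 \Delta D^{-1}=-\tfrac32D^{-2}+\tfrac12UD^{-3}.
\end{gather*}
Therefore
\begin{displaymath}
 mD^{-2}=-2\nabla D^{-1},\qquad 3TD^{-2}+2UD^{-3}=(4\Delta-6\partial_T)D^{-1}.
\end{displaymath}
Both have degree at most $n-1$ by Lemma \ref{lemma_key}, and they are multiplied by factors of degree $2$. So $\sigma(\bar v)(D+b)^{-2}$ has degree at most $n+1$. Its components of degrees $n+2$ and $n+3$ are, up to sign, the symbols belonging to $q_{n-1}v$ and $q_nv$.
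\endproof

The symbol does not see the top degree $2n$. For $n\leq3$ some generators of $I_n$ have this degree, and we handle them by passing to the next dimension.

\begin{Lemma}\label{lemma_descent}
Let $r\in\C[t,s,v]$ be homogeneous of degree $2n$. If $\bar s\bar r=0$ in $\Curv^{\mathrm U(n+1)*}$, then $\bar r=0$ in $\Curv^{\mathrm U(n)*}$.
\end{Lemma}

\proof
Write $V_+=\C^{n+1}=V\oplus\ell$ and $G_+=\mathrm U(n+1)$. Let $\pr:V_+\to V$ be the orthogonal projection, extended to the exterior algebras. For a kernel $\Psi$ on $V_+$ of degree at most $2n$, put
\begin{displaymath}
 (\pr_*\Psi)(\varphi):=\int_{V_+}\varphi(\pr y)\,\pr(\Psi(y))\,dy.
\end{displaymath}
For $\Psi=\Psi_\by$ the integral converges absolutely by \eqref{eq_mass}, and
\begin{displaymath}
 \pr_*\Psi_\by=\int_{G_+}\mu_{\pr g\by}\,dg=\int_{G_+}\Psi_{\pr g\by}\,dg.
\end{displaymath}
So $\pr_*$ maps kernels to kernels. It is multiplicative in degrees up to $2n$: by \eqref{eq_mass} and Fubini's theorem, $\pr_*(\Psi_\by*\Psi_\bz)$ and $\pr_*\Psi_\by*\pr_*\Psi_\bz$ both equal $\iint\mu_{(\pr g\by,\,\pr h\bz)}\,dg\,dh$. The projection of a standard Gaussian vector is standard Gaussian, $\pr$ commutes with $J$, and $\pr U_{V_+}=U_V$. Hence $\pr_*$ sends those of $\bar t,\bar s,\kappa$ that have degree at most $2n$ to their namesakes on $V$, and so it sends $\bar r$ to $\bar r$.

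Now let $\by$ be an independent $2n$-tuple in $V_+$, generating the cone $C$, and set
\begin{displaymath}
 \gamma:=\int_{G_+}|\pr g\by|\,\theta(\pr gC)\,dg.
\end{displaymath}
Then $\pr_*\Psi_\by=\gamma L_V$. On the other hand, \eqref{eq_product}, applied to the four quadrants of $\ell$, gives
\begin{displaymath}
 L_\ell\cdot\Psi_\by=\int_{G_+}|\pr g\by|\,L_{\ell+gC}\,dg=\gamma L_{V_+},
\end{displaymath}
because $\ell+gC$ and $\pr gC$ have the same normalized solid angle. By linearity, $L_\ell\cdot\Psi=0$ implies $\pr_*\Psi=0$ for every $\Psi$ of degree $2n$. Since $\bar s$ is a positive multiple of $L_\ell$, the lemma follows.
\endproof

\proof[Proof of Theorem \ref{mainthm}]
Let $r$ be one of the five generators of $I_n$. By Proposition \ref{prop_relations} and Lemma \ref{lemma_symbol}, $\bar r=0$ unless $r$ has degree $2n$. This exception does not occur for $n\geq4$. For $n=3,2,1$, in this order, it is covered by Lemma \ref{lemma_descent}, since $sr\in I_{n+1}$ by Lemma \ref{lemma_polynomials}. Thus $r\mapsto\bar r$ induces a homomorphism of graded algebras
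\begin{displaymath}
 \C[t,s,v]/I_n\to B.
\end{displaymath}
Let $R$ be its image. We bound $\dim R$ from below.

By \eqref{eq_product}, $\bar t^{2n}$ is a positive multiple of the average of the kernels $\Psi_{(g_1e,\ldots,g_{2n}e)}$ over $g_1,\ldots,g_{2n}\in G$. Almost all of these are positive multiples of $L_V$, so $\bar t^{2n}\neq0$. By (B), the map $\C[t,s]/(f_{n+1},f_{n+2})\to B$ is injective. Its image $A\subset R$ therefore has dimension $\delta+n+1$.

Expand an element of $\Lambda$ in the monomials in $e',e'',\tilde e',\tilde e''$, with coefficients in the exterior algebra of $W\oplus W$. Let $\varepsilon$ be the coefficient of the monomial $a=e'e''$. This linear map vanishes on $\Lambda_{2n}$. By Lemma \ref{lemma_generators},
\begin{displaymath}
 \varepsilon\sigma(A)=0,\qquad \varepsilon\sigma(\bar p\,\bar w)=-p(T,S)\,U\quad\text{for }p\in\C[t,s].
\end{displaymath}
Hence $\dim R\geq\dim A+\dim UH$. Modulo the ideal $UH$ we have $S\equiv T^2/4$ and $0=h_n(T,S)\equiv(n+1)(-T/2)^n$. So $\dim UH\geq\dim H-n$.

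We also have $\dim H\leq\delta$ by Lemma \ref{lemma_polynomials}, because $h_n(T,S)=h_{n+1}(T,S)=0$. Together with Lemma \ref{lemma_dimension}, this yields
\begin{displaymath}
 1+\delta+\dim H\leq\dim R\leq\dim B\leq1+2\dim H\leq1+\delta+\dim H.
\end{displaymath}
All these inequalities are thus equalities, so $R=B$ and $\dim B=2\delta+1$. Since $\dim\C[t,s,v]/I_n\leq2\delta+1$ by Lemma \ref{lemma_polynomials}, the homomorphism is an isomorphism.
\endproof

\end{document}
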